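\documentclass[11pt, oneside, reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb, mathrsfs, enumitem, mathtools}
\usepackage{hyperref}

\newcommand{\Gu}{G^{(0)}}
\newcommand{\cg}{\mathscr{C}_c(G)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sep}{\begin{center}$\ast$\end{center}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introquestion}{Question}
\theoremstyle{definition}
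\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Density of algebraic singular functions]{Density of algebraic singular functions for foliations and self-similar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the singular functions in Connes' algebra are norm dense in the singular ideal for every amenable second-countable \'etale groupoid of class $C^1$, and for every amenable groupoid of a self-similar group over a finite alphabet. No hypothesis is placed on the isotropy groups. Both results come from a theorem on amenable groups: for a large class of subgroups, weak containment in the associated quasi-regular representations is a purely algebraic condition. We also show that amenability cannot be omitted for foliations.
\end{abstract}

\maketitle

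\section*{Introduction}

Non-Hausdorff groupoids entered operator algebras through foliations \cite{Con82}, and self-similar groups \cite{Nek09} have since become their other main source. The reduced $C^*$-algebra of such a groupoid $G$ may contain non-zero functions that vanish on a dense set. These form the \emph{singular ideal} $J$, which stands between the dynamics of $G$ and the ideal structure of $C^*_r(G)$ \cite{CEPSS}.

Much is now known about when $J$ is zero. Following \cite{BGHL, Hu25}, Hume \cite{Hu26} characterised this for groupoids with amenable isotropy, and gave criteria for foliations and self-similar groups. When $J$ is not zero, one would like to know its elements. The singular functions in Connes' algebra $\cg$ are the natural candidates for generators, and Gonzales and Hume \cite{GH} described them explicitly. Mart\'inez and Szak\'acs \cite{MS} showed that they need not generate $J$ when $G$ is not amenable. This leaves the central question of \cite{GH}.

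\begin{introquestion}\label{q:main}
Does amenability of an \'etale groupoid $G$ imply that $J$ is the closure of $J\cap\cg$?
\end{introquestion}

In \cite{GH} the question is reduced to the isotropy groups $G^x_x$ and certain families $\cX(x)$ of their subgroups. It is answered there when $G^x_x$ is finite-by-nilpotent, and when the members of $\cX(x)$ are all finite, all of finite index, or all normal. This covers contracting self-similar groups. General foliations and self-similar groups obey no such restrictions, and they are the subject of this paper. Our contributions are as follows.
\begin{itemize}
\item We answer Question~\ref{q:main} positively for all foliations and all self-similar groups over finite alphabets.
\item We show that, for a class of subgroups that we call \emph{tame}, weak containment in quasi-regular representations of an amenable group is detected by the group ring.
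\item We obtain density for new classes of isotropy groups, including the Grigorchuk group.
\item We construct a smooth non-amenable groupoid for which density fails.
\end{itemize}
We do not settle Question~\ref{q:main} for arbitrary amenable groupoids. Remark~\ref{rmk:remaining} says what a counterexample would have to contain.

\sep

We begin with the two geometric results. An \'etale groupoid is \emph{of class $C^1$} if its unit space is a $C^1$ manifold on which the open bisections act by $C^1$ maps. The holonomy groupoid of a $C^1$ foliation of any codimension, restricted to a complete transversal, is of this kind.

\begin{introthm}[See Theorem~\ref{thm:Lie}]\label{A}
Let $G$ be an amenable second-countable \'etale groupoid of class $C^1$. Then $J\cap\cg$ is dense in $J$. If $G$ is smooth, then the singular functions in the smooth convolution algebra are already dense in $J$.
\end{introthm}

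For an ample groupoid, let $J_\C$ be the intersection of $J$ with the complex Steinberg algebra. The problem of its density in $J$ was raised in \cite{CEPSS, GNSV}.

\begin{introthm}[See Theorem~\ref{thm:tree}]\label{B}
Let $G$ be the groupoid of a countable self-similar group over a finite alphabet, or the groupoid of germs of a countable group acting on a rooted tree of bounded degree. If $G$ is amenable, then $J_\C$ is dense in $J$.
\end{introthm}

In particular, this applies to every amenable self-similar group, contracting or not. In both theorems, the explicit functions of \cite[Sections~5 and~6]{GH} therefore span a dense subspace of $J$. Moreover, the essential $C^*$-algebra $C^*_r(G)/J$ is the enveloping $C^*$-algebra of $\cg/(J\cap\cg)$.

\sep

The two settings share one group-theoretic feature. Call a subgroup $X$ of a group $\Gamma$ \emph{tame} if, for every finitely generated subgroup $\Lambda\subseteq\Gamma$, the intersection $Y=\Lambda\cap X$ satisfies at least one of the following.
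\begin{enumerate}[label=(T\arabic*)]
\item $Y$ lies in a proper subgroup of finite index in $\Lambda$.
\item $Y$ lies in a proper normal subgroup of $\Lambda$.
\item $NY=\Lambda$ for some locally finite normal subgroup $N$ of $\Lambda$.
\end{enumerate}
The case $Y=\Lambda$ falls under (T3).

\begin{introthm}[See Theorem~\ref{thm:wc} and Corollary~\ref{cor:groupoid}]\label{C}
Let $\Gamma$ be an amenable group and $\cX$ a closed conjugation-invariant set of tame subgroups. A unitary representation of $\Gamma$ is weakly contained in $\bigoplus_{X\in\cX}\lambda_{\Gamma/X}$ if and only if it annihilates the kernel of this representation in $\C[\Gamma]$.

Consequently, $J\cap\cg$ is dense in $J$ for every amenable second-countable \'etale groupoid in which the members of each $\cX(x)$ are tame.
\end{introthm}

Bekka and Kalantar \cite{BK} asked when two quasi-regular representations are weakly equivalent. For amenable groups, Hume \cite{Hu26} treated the case where one of them is the regular representation, and raised the general case. Corollary~\ref{cor:BK} gives an answer under the tameness hypothesis.

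Theorem~\ref{C} also yields groups with the \emph{Density Property} of \cite{GH}. This means that the kernel in $\C[\Gamma]$ above is dense in the kernel in $C^*(\Gamma)$, for every closed conjugation-invariant set $\cX$.

\begin{introcor}[See Corollary~\ref{cor:groups}]
The Density Property holds for the first Grigorchuk group, for abelian-by-polycyclic groups, for amenable linear groups, and for every group having a locally finite normal subgroup with quotient of one of these types.
\end{introcor}

Our last result adapts the method of \cite{MS} to the smooth category.

\begin{introthm}[See Theorem~\ref{thm:example}]
There is a smooth action of a finitely generated free group on $S^3$ whose groupoid of germs does not have $J\cap\cg$ dense in $J$.
\end{introthm}

\sep

The proof of Theorem~\ref{C} does not construct approximate units, as is done in \cite{GH}. We show that weak containment is equivalent to the existence, for each finite set $K\subseteq\Gamma$, of a partition of the identity operator that is adapted to the sets $K\cap X$. We then build these partitions by induction on $|K|$. This is possible because a generating set never lies in a proper subgroup, so $K$ shrinks whenever we pass to one. The passage to a subgroup of finite index is carried out in an injective hull, using the essential form of Maschke's theorem \cite{Pas}. For foliations, tameness comes from the rescaling argument in Thurston's stability theorem \cite{Thu}.

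Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:res} introduces the partitions, Section~\ref{sec:red} contains two reduction lemmas, and Section~\ref{sec:main} proves Theorem~\ref{C}. The applications are in Section~\ref{sec:app}. Section~\ref{sec:limits} gives the smooth counterexample and discusses the remaining case of Question~\ref{q:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Families of subgroups}
Let $\Gamma$ be a discrete group. The set $\Sub(\Gamma)$ of its subgroups is compact in the topology inherited from $\{0,1\}^\Gamma$. By a \emph{family} we mean a closed conjugation-invariant subset $\cX\subseteq\Sub(\Gamma)$. We put
\[
\lambda_\cX=\bigoplus_{X\in\cX}\lambda_{\Gamma/X},\qquad
J_{\Gamma,\cX}=\ker\lambda_\cX\trianglelefteq C^*(\Gamma),\qquad
I_{\Gamma,\cX}=J_{\Gamma,\cX}\cap\C[\Gamma],
\]
where $\lambda_{\Gamma/X}$ is the quasi-regular representation on $\ell^2(\Gamma/X)$. Weak containment is written $\prec$.

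Let $\delta_X\in\ell^2(\Gamma/X)$ be the basis vector of the trivial coset. Every point of $\Gamma/X$ has a conjugate of $X$ as its stabiliser, so
\begin{equation}\label{eq:I}
I_{\Gamma,\cX}=\{a\in\C[\Gamma] : a\delta_X=0\text{ for all }X\in\cX\}.
\end{equation}
For fixed $a$, whether $a\delta_X=0$ depends only on $X\cap(\supp a)^{-1}(\supp a)$. It is therefore a clopen condition on $X$.

\begin{dfn}
A $\C[\Gamma]$-module, or a unitary representation of $\Gamma$, is \emph{subordinate} to $\cX$ if it is annihilated by $I_{\Gamma,\cX}$.
\end{dfn}

This property passes to submodules and to larger families. Only the zero module is subordinate to the empty family.

\begin{lem}\label{lem:basic}
Let $\pi$ be a unitary representation of $\Gamma$ on $H\neq0$ that is subordinate to $\cX$.
\begin{enumerate}[label=(\roman*)]
\item For every subgroup $\Lambda$, the restriction $\pi|_\Lambda$ is subordinate to the family $\Lambda\cap\cX=\{\Lambda\cap X : X\in\cX\}$.
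\item There is a non-empty family $\cY\subseteq\cX$ to which $\pi$ is subordinate, with the following property. For every non-empty, invariant, relatively open set $\cO\subseteq\cY$, the subrepresentation on
\[
H_\cO=\overline{\operatorname{span}}\ \pi(I_{\Gamma,\cY\setminus\cO})H
\]
is non-zero and subordinate to $\overline{\cO}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The set $\Lambda/(\Lambda\cap X)$ embeds in $\Gamma/X$. Hence \eqref{eq:I} gives $I_{\Lambda,\Lambda\cap\cX}\subseteq I_{\Gamma,\cX}$.

(ii) Let $(\cY_j)$ be a chain of subfamilies of $\cX$ to which $\pi$ is subordinate, and let $a\in I_{\Gamma,\bigcap\cY_j}$. The compact set $\{X : a\delta_X\neq0\}$ misses $\bigcap\cY_j$, so it misses some $\cY_j$. Thus $\pi(a)=0$. By Zorn's lemma there is a minimal subfamily $\cY$ to which $\pi$ is subordinate, and it is non-empty since $H\ne0$. Minimality gives $H_\cO\neq0$. Finally, $I_{\Gamma,\overline\cO}\,I_{\Gamma,\cY\setminus\cO}\subseteq I_{\Gamma,\cY}$, so $I_{\Gamma,\overline\cO}$ annihilates $H_\cO$.
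\end{proof}

\subsection{\'Etale groupoids}
Our \'etale groupoids $G$ are locally compact, with Hausdorff unit space $\Gu$. An open bisection $U$ acts by the homeomorphism $\theta_U=r\circ(s|_U)^{-1}$. Connes' algebra $\cg$ is spanned by the spaces $C_c(U)$, with functions extended by zero. We write $\lambda_y$ for the regular representation on $\ell^2(G_y)$, and regard $f\in C^*_r(G)$ as the function $f(g)=\langle\lambda_{s(g)}(f)\delta_{s(g)},\delta_g\rangle$. Then $f\in J$ means that $\{g : f(g)\neq0\}$ has empty interior.

Suppose that $G$ is second-countable. For $x\in\Gu$, let $\cX(x)\subseteq\Sub(G^x_x)$ be the family introduced in \cite{Hu25}; see \cite[Definition~1.3]{GH}. We need just one property of its members, recorded after that definition:
\begin{equation}\label{eq:net}
\parbox{0.8\textwidth}{each $X\in\cX(x)$ is the set of limit points in $G$ of a net $(y_i)$ of units, and also of every subnet of $(y_i)$.}
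\end{equation}
The isotropy groups of an amenable \'etale groupoid are amenable. We use the following results of Gonzales and Hume.

\begin{thm}[{\cite[Theorems~3.4 and~6.3]{GH}}]\label{thm:GH}
Let $G$ be an amenable second-countable \'etale groupoid. Then $J\cap\cg$ is dense in $J$ if and only if $I_{G^x_x,\cX(x)}$ is dense in $J_{G^x_x,\cX(x)}$ for every $x\in\Gu$. If $G$ is ample, then $J_\C$ is dense in $J\cap\cg$.
\end{thm}

\section{Resolutions and weak containment}\label{sec:res}

In this section we restate weak containment in $\lambda_\cX$ as a sequence of conditions, each involving only finitely many group elements.

\begin{dfn}
Let $\pi$ be a unitary representation of $\Gamma$ on $H$, let $\cX$ be a family, and let $K\subseteq\Gamma$ be finite. A \emph{$K$-resolution of $\pi$ along $\cX$} consists of positive operators $(E_\alpha)_{\alpha\subseteq K}$ on $H$ such that
\begin{enumerate}[label=(\roman*)]
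\item $\sum_\alpha E_\alpha=1$;
\item $\pi(k)E_\alpha=E_\alpha$ whenever $k\in\alpha$;
\item $E_\alpha=0$ unless $\alpha=K\cap X$ for some $X\in\cX$.
\end{enumerate}
\end{dfn}

The existence of a $K$-resolution passes to direct sums and to larger families. It passes to subrepresentations by compression.

\begin{prp}\label{prp:res}
If $\pi\prec\lambda_\cX$, then $\pi$ has a $K$-resolution along $\cX$ for every finite $K\subseteq\Gamma$. The converse holds when $\Gamma$ is amenable.
\end{prp}

\begin{proof}
The representation $\lambda_\cX$ permutes an orthonormal basis. Let $P_\alpha$ be the projection onto the closed span of the basis vectors whose stabiliser meets $K$ in exactly $\alpha$. Then $(P_\alpha)$ is a $K$-resolution of $\lambda_\cX$. If $\pi\prec\lambda_\cX$, Arveson's extension theorem gives a unital completely positive map $\Phi$, defined on all bounded operators, with $\Phi(\lambda_\cX(g))=\pi(g)$ for $g\in\Gamma$. These unitaries lie in the multiplicative domain of $\Phi$, so $(\Phi(P_\alpha))$ is a $K$-resolution of $\pi$.

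For the converse, we modify the usual F{\o}lner argument for $C^*(\Gamma)=C^*_r(\Gamma)$. Fix $a\in\C[\Gamma]$ and a non-empty finite set $F\subseteq\Gamma$. Put $D=F\cup(\supp a)F$ and $K=D^{-1}D$, and take a $K$-resolution $(E_\alpha)$. Below, $\alpha$ ranges over the sets with $E_\alpha\neq0$. For each of them choose $X_\alpha\in\cX$ with $K\cap X_\alpha=\alpha$.

For $k\in\alpha$, the operator $\pi(k)$ fixes the closure of the range of $E_\alpha$ pointwise. Hence $E_\alpha^{1/2}\pi(k)^{-1}=E_\alpha^{1/2}$. It follows that, for a coset $C\in\Gamma/X_\alpha$ meeting $D$, the operator
\[
\zeta_\alpha(C)=E_\alpha^{1/2}\pi(g)^{-1},\qquad g\in C\cap D,
\]
does not depend on $g$. For $F'\subseteq D$ with $|F'|=|F|$, define
\[
W_{F'}\colon H\to\bigoplus_\alpha\ell^2(\Gamma/X_\alpha)\otimes H,\qquad
W_{F'}\xi=\bigoplus_\alpha\sum_{C\cap D\ne\emptyset}\Big(\frac{|F'\cap C|}{|F|}\Big)^{1/2}\delta_C\otimes\zeta_\alpha(C)\xi .
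\]
Since $\sum_\alpha\|E_\alpha^{1/2}\pi(g)^{-1}\xi\|^2=\|\xi\|^2$ for every $g$, this map is an isometry.

Let $\sigma=\bigoplus_\alpha\lambda_{\Gamma/X_\alpha}\otimes1$. For $u\in\supp a$, comparing coefficients gives $\sigma(u)W_F=W_{uF}\,\pi(u)$. The inequality $(\sqrt m-\sqrt n)^2\le|m-n|$ gives
\[
\|(W_{uF}-W_F)\xi\|^2\le\frac1{|F|}\sum_\alpha\sum_{g\in uF\triangle F}\|E_\alpha^{1/2}\pi(g)^{-1}\xi\|^2=\frac{|uF\triangle F|}{|F|}\|\xi\|^2 .
\]
Therefore
\[
\|\pi(a)\|=\|W_F\pi(a)\|\le\|\lambda_\cX(a)\|+\sum_{u}|a(u)|\Big(\frac{|uF\triangle F|}{|F|}\Big)^{1/2}.
\]
Letting $F$ run through a F{\o}lner net, we obtain $\|\pi(a)\|\le\|\lambda_\cX(a)\|$.
\end{proof}

\section{Reduction lemmas}\label{sec:red}

We now develop the tools for conditions (T1) and (T3). Amenability is not used in this section.

\subsection{Subgroups of finite index}
Recall that a submodule is \emph{essential} if it meets every non-zero submodule non-trivially. The next lemma is the essential form of Maschke's theorem; see \cite{Pas}. We include its short proof.

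\begin{lem}\label{lem:Maschke}
Let $\Delta$ have finite index in a group $\Lambda$, and let $H$ be an essential submodule of a $\C[\Lambda]$-module $E$. Then $H$ is also essential in $E$ over $\C[\Delta]$.
\end{lem}

\begin{proof}
Replacing $\Delta$ by its normal core, we may assume that it is normal. Choose a $\C[\Delta]$-submodule $C\subseteq E$ that is maximal subject to $C\cap H=0$. Then $H\oplus C$ is essential over $\C[\Delta]$. So is the finite intersection
\[
D=\bigcap_{g\in\Lambda/\Delta}g(H\oplus C),
\]
which is a $\C[\Lambda]$-submodule containing $H$. We have $D=H\oplus(D\cap C)$. Averaging the corresponding projection over $\Lambda/\Delta$ produces a $\C[\Lambda]$-complement of $H$ in $D$. This complement is zero, because $H$ is essential over $\C[\Lambda]$. Hence $H=D$.
\end{proof}

The following proposition is the key step. It turns an algebraic hypothesis into an embedding of unitary representations.

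\begin{prp}\label{prp:induced}
Let $\Delta$ have finite index in $\Lambda$. Let $\cZ$ be a family of subgroups of $\Delta$, and let $\cY=\bigcup_{g\in\Lambda}g\cZ g^{-1}$. Every unitary representation $\pi$ of $\Lambda$ that is subordinate to $\cY$ is contained in $\Ind_\Delta^\Lambda\pi^\circ$ for some unitary representation $\pi^\circ$ of $\Delta$ that is subordinate to $\cZ$.
\end{prp}

\begin{proof}
Write $\mathfrak a=I_{\Delta,\cZ}$ and $I=I_{\Lambda,\cY}$, and let $T$ be a set of representatives for $\Lambda/\Delta$. For a $\C[\Lambda]$-module $M$, put $M^\circ=\{\xi\in M : \mathfrak a\xi=0\}$. This is a $\C[\Delta]$-submodule, since $\mathfrak a$ is a two-sided ideal of $\C[\Delta]$. We claim that
\begin{equation}\label{eq:claim}
M\neq0\text{ and }IM=0\quad\Longrightarrow\quad M^\circ\neq0 .
\end{equation}

Consider the left ideal $L=\C[\Lambda]\mathfrak a=\bigoplus_{t\in T}t\mathfrak a$. Let $a=\sum_t ta_t$ with $a_t\in\C[\Delta]$. For $Z\in\cZ$, the vectors $ta_t\delta_Z\in\ell^2(\Lambda/Z)$ have disjoint supports. By \eqref{eq:I}, we therefore have $a\in L$ exactly when $a\delta_Z=0$ for all $Z\in\cZ$. Also, $a\delta_{tZt^{-1}}=0$ if and only if $at\delta_Z=0$. Thus $a\in I$ if and only if $at\in L$ for all $t\in T$. In other words,
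\[
\C[\Lambda]/I\longrightarrow\bigoplus_{t\in T}\C[\Lambda]/L,\qquad a+I\longmapsto(at+L)_{t\in T},
\]
is an injective map of left modules.

Let $E$ be the injective hull of $M$, and pick $0\neq\xi\in M$. The map $a+I\mapsto a\xi$ extends to a module map $\bigoplus_t\C[\Lambda]/L\to E$. The extension is non-zero on one of the generators $1+L$, and the image of that generator lies in $E^\circ$. So $E^\circ$ is a non-zero $\C[\Delta]$-submodule of $E$. By Lemma~\ref{lem:Maschke} it meets $M$ non-trivially, which proves \eqref{eq:claim}.

Now let $H$ be the Hilbert space of $\pi$. Then $H^\circ$ is closed, and it carries a representation $\pi^\circ$ of $\Delta$ that is subordinate to $\cZ$. The orthogonal projection $P$ onto $H^\circ$ commutes with $\pi(\Delta)$. Hence
\[
W\colon H\to\Ind_\Delta^\Lambda H^\circ=\bigoplus_{t\in T}t\otimes H^\circ,\qquad W\xi=\sum_{t\in T}t\otimes P\pi(t)^{-1}\xi,
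\]
is a bounded intertwiner. Its kernel is a $\C[\Lambda]$-submodule orthogonal to $H^\circ$, so it is zero by \eqref{eq:claim}. The polar decomposition of $W$ gives an isometric intertwiner.
\end{proof}

\subsection{Locally finite normal subgroups}

\begin{prp}\label{prp:lf}
Let $N$ be a locally finite normal subgroup of a finitely generated group $\Lambda$, and let $\pi$ be a unitary representation on $H$ that is subordinate to a family $\cY$. Then $\cO=\{Y\in\cY : NY=\Lambda\}$ is invariant and open in $\cY$. The restriction of $\pi$ to $H_\cO=\overline{\operatorname{span}}\ \pi(I_{\Lambda,\cY\setminus\cO})H$ is weakly contained in $\lambda_\cY$.
\end{prp}

\begin{proof}
For fixed $g\in\Lambda$, the condition $g\in NY$ is open in $Y$. Applying this to a finite generating set shows that $\cO$ is open. It is invariant because $N$ is normal.

Put $B=I_{\Lambda,\cY\setminus\cO}$, and let $c\in B$ be self-adjoint. The set $\{Y\in\cY : c\delta_Y\neq0\}$ is compact and contained in $\cO$. Hence there is a finite subgroup $N_0\subseteq N$ with $\supp c\subseteq N_0Y$ for every $Y$ in this set. It follows that, for each point $\omega$ of $\bigsqcup_{Y\in\cY}\Lambda/Y$, the vector $c\delta_\omega$ is supported on $N_0\omega$.

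Thus $\lambda_\cY(c)$ is block diagonal with blocks of size at most $|N_0|$. Each matrix entry is a sum of some of the coefficients of $c$. So only finitely many different blocks occur, and $\lambda_\cY(c)$ has finite spectrum. Let $q$ be the monic polynomial with this spectrum as its set of simple roots. Then $q(c)\in I_{\Lambda,\cY}$, so $q(\pi(c))=0$ and $\|\pi(c)\|\le\|\lambda_\cY(c)\|$.

Taking $c=b^*b$, we get $\|\pi(b)\|\le\|\lambda_\cY(b)\|$ for all $b\in B$. So $\pi$ defines a non-degenerate representation on $H_\cO$ of the ideal $\overline{\lambda_\cY(B)}$ of $\lambda_\cY(C^*(\Lambda))$. Its canonical extension to $\lambda_\cY(C^*(\Lambda))$ sends $\lambda_\cY(g)$ to $\pi(g)|_{H_\cO}$, as required.
\end{proof}

\section{Characterisation of weak containment}\label{sec:main}

Recall the conditions (T1)--(T3) from the introduction. Directly from the definition, if $X$ is tame in $\Gamma$ and $\Delta$ is any subgroup, then $\Delta\cap X$ is tame in $\Delta$.

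\begin{thm}\label{thm:main}
Let $\Gamma$ be any discrete group and $\cX$ a family of tame subgroups. If a unitary representation $\pi$ is subordinate to $\cX$, then it has a $K$-resolution along $\cX$ for every finite $K\subseteq\Gamma$.
\end{thm}

\begin{proof}
We argue by induction on $|K|$, for all triples $(\Gamma,\cX,\pi)$ at once. We may assume that $\pi$ is non-zero, so that $\cX\neq\emptyset$. For $K=\emptyset$, take $E_\emptyset=1$.

Let $K\ne\emptyset$ and $\Lambda=\langle K\rangle$. By Lemma~\ref{lem:basic}(i), we may replace $\Gamma$ by $\Lambda$ and $\cX$ by $\Lambda\cap\cX$. It is enough to find a non-zero subrepresentation with a $K$-resolution. Indeed, the same argument then applies to every non-zero subrepresentation, and Zorn's lemma writes $\pi$ as a direct sum of representations with $K$-resolutions.

Choose $\cY\subseteq\cX$ as in Lemma~\ref{lem:basic}(ii). Suppose first that some member of $\cY$ satisfies (T3) in $\Lambda$, with normal subgroup $N$. Then the set $\cO$ of Proposition~\ref{prp:lf} is non-empty. The subrepresentation on $H_\cO$ is non-zero and weakly contained in $\lambda_\cY$. It has a $K$-resolution by the first part of Proposition~\ref{prp:res}.

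We may therefore assume that every member of $\cY$ satisfies (T1) or (T2) in $\Lambda$. For $k\in K$, and for proper subgroups $\Delta$ of finite index, define the families
\begin{align*}
\cY^k&=\{Y\in\cY : Y\text{ contains no conjugate of }k\},\\
\cY_\Delta&=\{Y\in\cY : Y\text{ lies in a conjugate of }\Delta\}.
\end{align*}
There are countably many of them, since $\Lambda$ is finitely generated. They cover $\cY$, since a proper normal subgroup omits some $k\in K$. By Baire's theorem, one of them has non-empty interior $\cO$ in $\cY$, and $\cO$ is invariant. The representation $\pi_1$ on $H_\cO$ is non-zero and subordinate to that family. There are two cases.

\emph{Case 1: $\pi_1$ is subordinate to $\cY^k$.} By induction it has a $(K\setminus\{k\})$-resolution along $\cY^k$. No member of $\cY^k$ contains $k$. So we obtain a $K$-resolution by putting $E_\alpha=0$ whenever $k\in\alpha$.

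\emph{Case 2: $\pi_1$ is subordinate to $\cY_\Delta$.} Let $\cZ=\{Y\in\cY : Y\subseteq\Delta\}$. This is a family of tame subgroups of $\Delta$, and its $\Lambda$-conjugates make up $\cY_\Delta$. By Proposition~\ref{prp:induced}, $\pi_1$ is contained in $\Ind_\Delta^\Lambda\pi^\circ$, where $\pi^\circ$ acts on a space $H^\circ$ and is subordinate to $\cZ$. It suffices to resolve the induced representation.

Let $T$ be a set of representatives for $\Lambda/\Delta$. For $t\in T$, put
\[
K_t=t^{-1}Kt\cap\Delta .
\]
The set $t^{-1}Kt$ generates $\Lambda$, and $\Delta\neq\Lambda$. Hence $|K_t|<|K|$. By induction, $\pi^\circ$ has a $K_t$-resolution $(E^t_\beta)$ along $\cZ$. Put $E^t_\beta=0$ for $\beta\not\subseteq K_t$, and define
\[
E_\alpha=\bigoplus_{t\in T}E^t_{t^{-1}\alpha t}\quad\text{on}\quad\bigoplus_{t\in T}t\otimes H^\circ,\qquad\alpha\subseteq K .
\]
These operators are positive and sum to $1$.

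Suppose that $E^t_\beta\neq0$, where $\beta=t^{-1}\alpha t$. Then $\beta=K_t\cap Z=t^{-1}Kt\cap Z$ for some $Z\in\cZ$. So $\alpha=K\cap tZt^{-1}$, and $tZt^{-1}\in\cY$. Moreover, each $k\in\alpha$ acts on $t\otimes H^\circ$ as $\pi^\circ(t^{-1}kt)$. This operator fixes the range of $E^t_\beta$ pointwise, because $t^{-1}kt\in\beta$. Thus $(E_\alpha)$ is a $K$-resolution along $\cY$.
\end{proof}

\begin{thm}\label{thm:wc}
Let $\Gamma$ be an amenable group and $\cX$ a family of tame subgroups. A unitary representation is weakly contained in $\lambda_\cX$ if and only if it is subordinate to $\cX$. In particular, $I_{\Gamma,\cX}$ is dense in $J_{\Gamma,\cX}$.
\end{thm}

\begin{proof}
Weak containment clearly implies subordination. The converse follows from Theorem~\ref{thm:main} and Proposition~\ref{prp:res}. For the last statement, apply this to a faithful representation of $C^*(\Gamma)/\overline{I_{\Gamma,\cX}}$. We obtain $J_{\Gamma,\cX}\subseteq\overline{I_{\Gamma,\cX}}$.
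\end{proof}

Combining this with Theorem~\ref{thm:GH} completes the proof of Theorem~\ref{C}.

\begin{cor}\label{cor:groupoid}
Let $G$ be an amenable second-countable \'etale groupoid. If the members of $\cX(x)$ are tame in $G^x_x$ for every $x\in\Gu$, then $J\cap\cg$ is dense in $J$.
\end{cor}

For a pair of quasi-regular representations, the criterion becomes a statement of linear algebra.

\begin{cor}\label{cor:BK}
Let $X$ and $Y$ be subgroups of an amenable group $\Gamma$, and assume that all limits of conjugates of $X$ are tame. Then $\lambda_{\Gamma/Y}\prec\lambda_{\Gamma/X}$ if and only if, for every finite $F\subseteq\Gamma$,
\[
1_{Y\cap F}\in\operatorname{span}\{1_{gXh\cap F} : g,h\in\Gamma\}.
\]
\end{cor}

\begin{proof}
Let $\cX$ be the closure of the conjugacy class of $X$. By \cite[Proposition~3.3]{BK}, the representations $\lambda_\cX$ and $\lambda_{\Gamma/X}$ are weakly equivalent. So $I_{\Gamma,\cX}$ consists of the elements $a\in\C[\Gamma]$ whose sum over each set $gXh$ is zero. As $I_{\Gamma,\cX}$ is a two-sided ideal, $\lambda_{\Gamma/Y}$ annihilates it exactly when each of its elements has zero sum over $Y$. By duality in $\C^F$, this is the stated condition.
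\end{proof}

\section{Applications}\label{sec:app}

In the first two subsections we verify tameness from the local geometry of the groupoid. The following notation is used in both.

Let $G$ be a second-countable \'etale groupoid. Fix $x\in\Gu$ and $X\in\cX(x)$, and let $(y_i)$ be a net as in \eqref{eq:net}. Note that $y_i\to x$, and that we may pass to subnets freely. Let $\Lambda\subseteq G^x_x$ be generated by $g_1,\dots,g_m$, and put $Y=\Lambda\cap X$.

For each $g\in G^x_x$, choose an open bisection $U_g\ni g$ and write $\theta_g=\theta_{U_g}$. The germ of $\theta_g$ at $x$ depends only on $g$, and $\theta_g\theta_h=\theta_{gh}$ near $x$. If $h\in X$, then $y_i\in U_h$ eventually. Hence
\begin{equation}\label{eq:fix}
\theta_h(y_i)=y_i\quad\text{eventually, for every }h\in X .
\end{equation}

\begin{lem}\label{lem:normal}
If $(y_i)$ has a subnet consisting of points fixed by $\theta_{g_1},\dots,\theta_{g_m}$, then $Y$ is normal in $\Lambda$. In particular, $Y$ satisfies (T2) or (T3).
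\end{lem}

\begin{proof}
Pass to this subnet, and let $g\in\Lambda$ and $h\in Y$. Eventually $\theta_g(y_i)=y_i$. So the element $\gamma_i\in U_g$ with source $y_i$ also has range $y_i$, and $\gamma_i\to g$. Therefore $y_i=\gamma_iy_i\gamma_i^{-1}\to ghg^{-1}$, and $ghg^{-1}\in X$ by \eqref{eq:net}.
\end{proof}

In proving that $X$ is tame, we may thus assume that
\begin{equation}\label{eq:move}
\text{for all large $i$, some $\theta_{g_j}$ moves $y_i$.}
\end{equation}

\subsection{Foliations}

\begin{thm}\label{thm:Lie}
Let $G$ be a second-countable \'etale groupoid of class $C^1$. Then every member of every $\cX(x)$ is tame. If $G$ is amenable, then $J\cap\cg$ is dense in $J$. If $G$ is in addition smooth, then the singular functions in the span of the spaces $C_c^\infty(U)$, for open bisections $U$, are dense in $J$.
\end{thm}

\begin{proof}
Assume \eqref{eq:move}, and work in a chart that sends $x$ to $0\in\R^d$. Let $\rho(g)\in GL_d(\R)$ be the derivative of $\theta_g$ at $0$. Since $\theta_g$ is $C^1$,
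\begin{equation}\label{eq:C1}
\theta_g(u)-\theta_g(v)=\rho(g)(u-v)+o(|u-v|)\qquad\text{as }u,v\to0 .
\end{equation}
Following Thurston \cite{Thu}, we rescale by $\varepsilon_i=\max_j|\theta_{g_j}(y_i)-y_i|>0$. After passing to a subnet, the limit
\[
c(g)=\lim_i\frac{\theta_g(y_i)-y_i}{\varepsilon_i}
\]
exists for $g=g_1,\dots,g_m$, and at least one $c(g_j)$ is non-zero. For $y$ near $0$ we have
\begin{align*}
\theta_{gh}(y)-y&=\big(\theta_g(\theta_h(y))-\theta_g(y)\big)+\big(\theta_g(y)-y\big),\\
\theta_{g^{-1}}(y)-y&=-\big(\theta_{g^{-1}}(\theta_g(y))-\theta_{g^{-1}}(y)\big).
\end{align*}
By \eqref{eq:C1}, the limit therefore exists for every $g\in\Lambda$, and $c(gh)=c(g)+\rho(g)c(h)$. By \eqref{eq:fix}, the cocycle $c$ vanishes on $Y$.

We now reduce to a finite field, as in Mal'cev's proof of residual finiteness of linear groups. Let $R\subseteq\R$ be the ring generated by the entries of the matrices $\rho(g_j)^{\pm1}$, the entries of the vectors $c(g_j)$, and the inverse of one non-zero entry of some $c(g_j)$. Let $\mathfrak m$ be a maximal ideal of $R$. The field $R/\mathfrak m$ is a finitely generated ring, so it is finite.

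The formula $g\cdot v=\rho(g)v+c(g)$ defines an action of $\Lambda$ on the finite set $(R/\mathfrak m)^d$. The stabiliser of $0$ has finite index and contains $Y$. It is proper, because some $c(g_j)$ is non-zero modulo $\mathfrak m$. Hence $Y$ satisfies (T1), and $X$ is tame.

The second statement now follows from Corollary~\ref{cor:groupoid}. For the third, we use \cite[Proposition~5.3 and Theorem~5.5]{GH}. These results show that a dense subspace of $J\cap\cg$ is spanned by functions
\[
f^\psi=\sum_{l=1}^n b_l\,(\psi\circ s|_{U_l}),\qquad\psi\in C_c(V).
\]
Here the $U_l$ are open bisections with common source $V$, and the scalars $b_l$ are such that $f^\psi\in J$ for every $\psi\in C_c(V)$. Since $\|f^\psi\|\le\|\psi\|_\infty\sum_l|b_l|$, it is enough to use $\psi\in C_c^\infty(V)$.
\end{proof}

\subsection{Self-similar groups}
Let $\mathsf T$ be a rooted tree in which every vertex has between $1$ and $d$ children. Write $\partial\mathsf T$ for its space of rays, $|v|$ for the level of a vertex $v$, and $\mathsf T_v$ for the subtree rooted at $v$.

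\begin{dfn}
An \'etale groupoid $G$ is \emph{of tree type} if $\Gu=\partial\mathsf T$ for such a tree, and $G$ is covered by open bisections $U$ for which $\theta_U$ is the map $\partial\mathsf T_v\to\partial\mathsf T_w$ induced by an isomorphism of rooted trees $\mathsf T_v\to\mathsf T_w$.
\end{dfn}

Such groupoids are ample. They include the groupoid of germs of any group acting on $\mathsf T$. They also include the groupoid of a self-similar group over a finite alphabet \cite{Nek09}, whose basic bisections act by $\beta z\mapsto\alpha g(z)$ for finite words $\alpha,\beta$. The same is true of the groupoids of self-similar actions, faithful or not, on finite graphs without sources \cite{EP}. These groupoids are amenable whenever the acting group is \cite[Section~10]{EP}.

\begin{thm}\label{thm:tree}
Let $G$ be a second-countable \'etale groupoid of tree type. Then every member of every $\cX(x)$ is tame. If $G$ is amenable, then $J_\C$ is dense in $J$.
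\end{thm}

\begin{proof}
Assume \eqref{eq:move}, so that $y_i\neq x$ eventually. Choose each $\theta_g$ to be induced by an isomorphism $\mathsf T_v\to\mathsf T_w$, and put $\kappa(g)=|w|-|v|$. For $y\neq x$, let $\ell(y)$ be the level at which the ray $y$ leaves the ray $x$. Since $\theta_g$ fixes $x$,
\[
\ell(\theta_g(y))=\ell(y)+\kappa(g)\qquad\text{for }y\neq x\text{ near }x .
\]
Applying this to the points $y_i$ shows that $\kappa\colon\Lambda\to\mathbb Z$ is a homomorphism. It vanishes on $Y$ by \eqref{eq:fix}. If $\kappa\neq0$, then $Y$ satisfies (T2).

Suppose that $\kappa=0$. Then there is a vertex $v$ on the ray $x$ such that $\theta_{g_1},\dots,\theta_{g_m}$ all restrict to automorphisms of $\mathsf T_v$. So the free group $\F$ on $m$ generators acts on $\mathsf T_v$. Let $\varphi\colon\F\to\Lambda$ be the natural surjection. Each $u\in\F$ agrees with $\theta_{\varphi(u)}$ near $x$.

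For large $i$, the ray $y_i$ passes through $v$ and is not fixed by $\F$. Let $w_i$ be its first vertex in $\mathsf T_v$ that is not fixed by $\F$. The parent of $w_i$ is fixed, so the stabiliser $\F_i$ of $w_i$ has index between $2$ and $d$. There are only finitely many such subgroups of $\F$. After passing to a subnet, all the $\F_i$ are equal to one subgroup $\F'$.

If $\varphi(u)\in Y$, then $u$ eventually fixes $y_i$ by \eqref{eq:fix}, and hence fixes $w_i$. Thus $\varphi^{-1}(Y)\subseteq\F'$. In particular $\ker\varphi\subseteq\F'$. So $\varphi(\F')$ is a proper subgroup of finite index in $\Lambda$ that contains $Y$, and (T1) holds.

The last statement follows from Corollary~\ref{cor:groupoid} and Theorem~\ref{thm:GH}.
\end{proof}

\subsection{Groups with the Density Property}

\begin{cor}\label{cor:groups}
Let $\Gamma$ be an amenable group with a locally finite normal subgroup $N$. Suppose that, in every finitely generated subgroup of $\Gamma/N$, all maximal subgroups have finite index. Then every subgroup of $\Gamma$ is tame, and $\Gamma$ has the Density Property.

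The hypothesis holds if $\Gamma/N$ is the first Grigorchuk group, is abelian-by-polycyclic, or is linear over a field.
\end{cor}

\begin{proof}
Let $\Lambda\subseteq\Gamma$ be finitely generated and let $Y\subseteq\Lambda$ be a subgroup. If $(\Lambda\cap N)Y=\Lambda$, then (T3) holds. Otherwise $(\Lambda\cap N)Y$ lies in a maximal subgroup of $\Lambda$. This subgroup contains $\Lambda\cap N$ and so has finite index, which gives (T1). Now apply Theorem~\ref{thm:wc}.

The hypothesis is known for the Grigorchuk group by \cite{Per, GW}, and for abelian-by-polycyclic groups by \cite{Ros}. A finitely generated amenable linear group is virtually solvable by the Tits alternative, so its maximal subgroups have finite index \cite{MaSo}.
\end{proof}

\section{The role of the hypotheses}\label{sec:limits}

We first show that Theorem~\ref{A} needs amenability. The idea of obtaining a discontinuous projection from a spectral gap is due to Mart\'inez and Szak\'acs \cite{MS}, whose examples are ample.

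\begin{thm}\label{thm:example}
The free group $\F$ on four generators has a smooth action on $S^3$ whose groupoid of germs $G$ does not have $J\cap\cg$ dense in $J$.
\end{thm}

\begin{proof}
Choose $A_1,\dots,A_4\in\mathfrak{so}(3)$ whose exponentials freely generate a free group. By analyticity, a non-trivial reduced word in $e^{tA_1},\dots,e^{tA_4}$ is the identity only for a discrete set of $t\in\R$. For $n\ge1$, put
\[
P^0_n=\Big(\frac1{5n+1},\frac1{5n}\Big),\qquad
P^1_n=\Big(\frac1{5n+3},\frac1{5n+2}\Big),\qquad
P^2_n=\Big(\frac1{5n+4},\frac1{5n+3}\Big).
\]
For $l=0,1,2$, let $\sigma_l\geq0$ be a smooth function on $[0,\infty)$ that is flat at $0$, is positive exactly on $\bigcup_nP^l_n$, and is non-constant on every subinterval of this set. Put $\tau_1=\sigma_0+\sigma_1$, $\tau_2=\sigma_0+\sigma_2$ and $\tau_3=\tau_4=\sigma_0$. Let the generator $a_j$ of $\F$ act on $\R^3$ by
\[
y\longmapsto e^{\tau_j(|y|)A_j}y .
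\]
These diffeomorphisms have compact support, so they extend to $S^3=\R^3\cup\{\infty\}$. They preserve the spheres centred at $0$.

Let $\Sigma=\{0\}\cup\{y : |y|\in\bigcup_n\overline{P^0_n}\}$. A non-trivial element of $\F$ acts as a non-trivial rotation on the spheres of a dense set of radii in each $P^0_n$. Hence, for $y\in\Sigma$, the germ map $w\mapsto[w,y]$ is a bijection $\F\to G_y$. Outside the closed set $\Sigma$, the generators $a_3$ and $a_4$ act trivially.

For $w\in\F$, let $u_w\in\cg$ be the indicator function of the set of germs of $w$. Put $z=\frac14(u_{a_3}+u_{a_3}^*+u_{a_4}+u_{a_4}^*)$. For $y\notin\Sigma$ we have $\lambda_y(z)=1$. For $y\in\Sigma$ we have $\|\lambda_y(z)\|=\sqrt3/2$, by Kesten's theorem \cite{Kes}. So the powers of $z$ converge to an element $p\in C^*_r(G)$, with $\lambda_y(p)=1$ off $\Sigma$ and $\lambda_y(p)=0$ on $\Sigma$. Define
\[
f=(1-u_{a_1})(1-u_{a_2})\,p,\qquad r_n=\frac1{5n+3}.
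\]
If $y\notin\Sigma$ and $|y|$ is not one of the $r_n$, then $a_1$ or $a_2$ is trivial near the orbit of $y$. Thus $\lambda_y(f)=0$ unless $|y|=r_n$ for some $n$, and so $f\in J$. If $|y|=r_n$, then $a_1$, $a_2$ and $a_1a_2$ all have non-trivial germs at $y$, and so $f(y)=1$.

Now let $f'\in J\cap\cg$. Using a partition of unity, write $f'$ as a finite sum $\sum_wu_w\psi_w$ with $\psi_w\in C(S^3)$. For $y\in\Sigma$ we have $f'([w,y])=\psi_w(y)$. Since $f'$ is singular, each $\psi_w$ vanishes on the interior of $\Sigma$, and hence at $0$. Therefore $|f'(y)|\le\sum_w|\psi_w(y)|\to0$ as $y\to0$. Evaluating at points with $|y|=r_n$ gives $\|f-f'\|\ge1$.
\end{proof}

Suspending this action over a closed surface of genus four realises $G$ as the holonomy groupoid, on a complete transversal, of a smooth foliation of a closed manifold.

\begin{rmk}\label{rmk:remaining}
Suppose that Question~\ref{q:main} has a negative answer for a second-countable groupoid. By Theorem~\ref{thm:GH} and Proposition~\ref{prp:res}, some representation of an amenable group is subordinate to a family $\cX$ but has no $K$-resolution along it. Choose such an example with $|K|$ minimal, and put $\Lambda=\langle K\rangle$.

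The inductive step of Theorem~\ref{thm:main} uses (T1)--(T3) only in $\Lambda$ itself. So some $Y\in\Lambda\cap\cX$ fails all three conditions. Also, the trivial subgroup does not belong to $\Lambda\cap\cX$, since otherwise $E_{K\cap\{e\}}=1$ would be a resolution.

Hence any such counterexample involves a finitely generated amenable group with a proper subgroup $Y$ that is profinitely dense, generates the group normally, and has no sequence of conjugates tending to the trivial subgroup. Such pairs do exist: point stabilisers in the simple amenable groups of \cite{JM} are examples. Our method does not decide this case.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm:main} holds for all groups, and it becomes false if tameness is simply dropped. Let $\Gamma=\langle a,b,c\mid a^2,b^2,c^2\rangle$. Let $\cX$ consist of the subgroups all of whose conjugates meet $K=\{a,b,c\}$.

We use actions on lines in the manner of van Douwen \cite{vD}. Given $0\ne f\in\C[\Gamma]$, let $w$ be a longest reduced word in its support. Label the edges of a bi-infinite line by $a,b,c$ so that adjacent labels differ and some path spells $w$. Each generator swaps the endpoints of the edges carrying its label and fixes all other vertices. Every vertex is fixed by a generator, so all the stabilisers lie in $\cX$. No other element of $\supp f$ moves the start of the path to its end, so $f$ acts non-trivially.

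Thus $I_{\Gamma,\cX}=0$, and the character $a,b,c\mapsto-1$ is subordinate to $\cX$. It has no $K$-resolution. A positive solution of the remaining case of Question~\ref{q:main} along these lines must therefore use amenability to construct the resolutions, and not only in Proposition~\ref{prp:res}.
\end{rmk}

\end{document}
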